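# Traveling zigzags in the 1D complex Ginzburg–Landau equation: a proof of the drift pitchfork

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zigzags are periodic states of the one-dimensional complex Ginzburg–Landau equation (CGLE) in which defects of opposite sign alternate between two positions. Numerical continuation has indicated that traveling zigzags arise from stationary ones in a pitchfork bifurcation. We prove that the CGLE has such a bifurcation for large linear dispersion $c_1$ and any nonlinear dispersion $c_3$. To leading order in $1/c_1$ we obtain in closed form the bifurcation point, the whole traveling branch, its velocity and its drift exponent. The pitchfork is exact and supercritical, and the zigzags involved are unstable to other modes. We also show, for all coefficients, that a single zigzag on a ring cannot be reflection symmetric. This accounts for the imperfect pitchfork seen numerically.

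*PACS:* 05.45.-a, 47.54.+r

## 1 Introduction

Disordered states of extended systems are often made of a few recurring structures, and changes in the disorder can be traced to bifurcations of these structures. A standard testing ground for this idea is the CGLE,

$$\partial_tA=A+(1+ic_1)\partial_{xx}A-(1-ic_3)|A|^2A. \tag{1}$$

Here the structures are holes, which are moving dips of $|A|$, and defects, which are space-time zeros of $A$ [1,2].

Ipsen and van Hecke [3] studied *zigzags*, in which a hole moves back and forth and produces a defect at each turn. Using numerical continuation at $0.8\le c_1\le0.9$, they found that traveling zigzags branch off from stationary ones in a pitchfork, which can be supercritical or subcritical. The computed pitchfork was slightly imperfect, and they ascribed this to the finite domain.

Related work is of three kinds. *(i)* Drift bifurcations of defect-free modulated waves [4] and relative periodic orbits of (1) [5] have been computed numerically. Oscillating holes have been derived perturbatively when a quintic term is added [6]. *(ii)* The theory of periodic orbits with symmetry [7,8] describes such bifurcations once the critical modes and normal form coefficients are known. *(iii)* Invariant tori of (1) have been constructed rigorously [9,10]. The closest result is that of Kostianko, Titi and Zelik [10], who show by averaging that multi-mode tori persist at large $c_1$. They leave the slow motion on these tori undetermined. To our knowledge, no pitchfork from stationary to traveling zigzags has been proved to occur in (1).

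We determine the slow motion on the torus with wavenumbers $\pm1,\pm2$ and find that it contains this bifurcation. The effect appears only at order $c_1^{-2}$, two orders beyond the averaged equation.

Section 2 describes the zigzags and states the results. Section 3 contains the bifurcation and stability analysis. The estimates and the coefficients are derived in the appendix.

## 2 Structure of zigzags

We consider (1) on a ring of length $L$ and put $\mu=(L/2\pi)^2$. The solutions of interest have the form

$$A(x,t)=\mu^{-1/2}e^{i\phi t}\,U(\xi,\tau),\qquad \xi=\frac{x-vt}{\sqrt\mu},\qquad \tau=\Omega t, \tag{2}$$

with $U$ $2\pi$-periodic in both arguments. They are *stationary* if $v=0$ and *traveling* otherwise.

A *defect* is a nondegenerate zero of $U$. Its sign is that of the Jacobian of $(\operatorname{Re}U,\operatorname{Im}U)$. A *zigzag* is a strip $\xi_1<\xi<\xi_2$ containing exactly two zeros per period, which are defects of opposite sign at different positions and times.

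### 2.1 Defects and winding number

Each defect changes the winding number $\frac1{2\pi}\oint\partial_x\arg A\,dx$ by $\pm1$. This restricts the possible symmetries.

**Proposition 1.** *Let $c_1,c_3,L$ be arbitrary. A solution whose only zeros are the two defects of one zigzag satisfies no identity of the form $A(x_0-x,t+t_0)=e^{i\alpha}A(x,t)$.*

*Proof.* The winding number takes exactly two values, $n$ and $n+1$. Translations and phase rotations preserve this set, and reflection changes its sign. Thus $\{n,n+1\}=\{-n-1,-n\}$, so $2n+1=0$, which is impossible. ∎

The continuation in [3] follows one zigzag and one shock on a ring. Provided the shock creates no defects, no choice of $L$ or of the shock position makes this state symmetric. There is then no symmetry to enforce a perfect pitchfork. The obstruction disappears for antiperiodic boundary conditions, where $n=-1/2$ is allowed. It also disappears for zigzags in mirror pairs, which is the case we now treat.

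### 2.2 Zigzags at large dispersion

For $L>2\pi\sqrt{13}$ define

$$\varepsilon=\frac1{c_1+c_3},\qquad P=\frac{\mu-13}{7},\qquad Q=\frac{\mu+8}{7},\qquad r=\frac PQ\in(0,1),$$

$$F(r)=\frac{454r^2+119r-176}{108\,(r^3+2)},\qquad G(r)=16+153r+58r^2-80r^3+136r^4+256r^5 .$$

On $[0,1]$ we have $G>0$. Also $F'>0$, since $F'$ has the sign of $238+1816r+528r^2-238r^3-454r^4$. So $F$ increases from $-22/27$ to $397/324$, and it equals $1$ at a single point $r_*$:

$$108r_*^3-454r_*^2-119r_*+392=0,\qquad r_*\approx0.894,\qquad L_*=2\pi\sqrt{\frac{13+8r_*}{1-r_*}}\approx86.6 .$$

**Theorem 2.** *Let $c_3$ range over a compact set, and let $L$ range over a compact interval in $(2\pi\sqrt{13},\infty)$ with $L_*$ in its interior. For all sufficiently large $|c_1|$ there is $L_{\rm PF}=L_*+O(\varepsilon)$ with the following properties. The solutions below have the form (2), with $\mu\Omega=3/\varepsilon+O(\varepsilon)$ and*

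$$U=2\sqrt P\cos(\xi-\psi/4)+2\sqrt Q\,\cos(2\xi)\,e^{-i\tau}+O(\varepsilon)\quad\text{in }C^1. \tag{3}$$

*(a) For every $L$ there is a stationary solution with $\psi=0$, and it is even in $x$.*

*(b) For every $L<L_{\rm PF}$ there is a mirror pair of traveling solutions, with $\cos\psi=F(r)+O(\varepsilon)$ and*

$$v=-\varepsilon^2\,\frac{(1+c_3^2)\,PQ^2}{48\sqrt\mu\,(r^3+2)}\,\bigl(G(r)+O(\varepsilon)\bigr)\sin\psi\;\neq0. \tag{4}$$

*As $L\uparrow L_{\rm PF}$ they merge with the stationary solution, and $v^2/(L_{\rm PF}-L)$ tends to a positive limit.*

*(c) Each of these solutions has exactly eight zeros per period, which form four zigzags.*

*(d) Put $\kappa=\frac92\varepsilon^2(1+c_3^2)PQ^2(r^3+2)/\mu$. The stationary solution has a real Floquet exponent $\kappa\,(1-F(r)+O(\varepsilon))$, whose sign is that of $L_{\rm PF}-L$. On the traveling branch this exponent is $-\kappa\,(1+O(\varepsilon))\sin^2\psi<0$. The pitchfork is therefore supercritical.*

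*(e) All these solutions also have at least three positive Floquet exponents of order one.*

The error terms are uniform in $c_3$ and $L$. To leading order the phase diagram does not depend on $c_3$: traveling zigzags exist for $22.7\lesssim L\lesssim86.6$.

## 3 Bifurcation and linear stability analysis

### 3.1 Frame and resonant modes

Write $U=\sum U_{k,n}e^{i(k\xi-n\tau)}$ and $N(U)=|U|^2U$, and set

$$\gamma=1-ic_3,\qquad z=-(c_3+i)\varepsilon,\qquad \Delta=k^2-1-3n .$$

Substituting (2) in (1) gives

$$\ell_{k,n}U_{k,n}+N(U)_{k,n}=0,\qquad \ell_{k,n}=\frac\Delta z+k^2-\mu+\frac{i\nu_{k,n}}\gamma. \tag{5}$$

Here $\nu_{k,n}=\omega_0+\omega_1k+\omega_2n$ contains the three unknown frequencies,

$$\omega_0=\mu(\phi-c_3)+\frac1\varepsilon,\qquad \omega_1=-v\sqrt\mu,\qquad \omega_2=\frac3\varepsilon-\mu\Omega .$$

We look for solutions with $\omega_j=O(\varepsilon)$.

The *main modes* are $(k,n)=(\pm1,0)$ and $(\pm2,1)$, all of which have $\Delta=0$. We label them by $m=k$ and write their amplitudes as $a_m=\sqrt{I_m}\,e^{i\theta_m}$. Let $U_0$ be their sum, let $S=\sum I_m$, and put $U=U_0+h$.

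Phase rotations and shifts of $\xi$ and $\tau$ remove three of the four phases. The one that remains is

$$\psi=\arg J,\qquad J=a_2\,\bar a_{-2}\,\bar a_1^{\,2}\,a_{-1}^2 .$$

Reflection acts by $m\to-m$, $\psi\to-\psi$ and $\omega_1\to-\omega_1$.

Take three modes $k_1,k_2,k_3$ with $\Delta=0$, of which $k_2$ enters conjugated. Their product has

$$\Delta=2(k_1-k_2)(k_3-k_2). \tag{6}$$

Cubic resonances are therefore trivial, and $N(U_0)_m=(2S-I_m)a_m$, as in [10].

Appendix A.1 solves the equations of all other modes for $h=O(\varepsilon)$. What remains of (5) is

$$m^2-\mu+2S-I_m+\operatorname{Re}(\gamma K_m)=0, \tag{7}$$

$$\nu_m+(1+c_3^2)\operatorname{Im}K_m=0. \tag{8}$$

The corrections $K_m=[N(U)-N(U_0)]_m/a_m$ are $O(\varepsilon)$. They depend on the $\theta_m$ only through $\psi$.

### 3.2 The bifurcation equation

At $\varepsilon=0$, Eq. (7) is a nonsingular linear system with solution $I_{\pm1}=P$, $I_{\pm2}=Q$. Define

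$$D_m=\operatorname{Im}K_m-\operatorname{Im}K_{-m},\qquad m=1,2 .$$

Three combinations of (8) determine the $\omega_j/\varepsilon$: the sum for $m=\pm1$, the sum for $m=\pm2$, and the difference for $m=\pm1$. The implicit function theorem solves these, together with (7), uniquely and smoothly in $(\psi,L)$. In particular

$$v=\frac{(1+c_3^2)D_1}{2\sqrt\mu}. \tag{9}$$

Since $\nu_2-\nu_{-2}=2(\nu_1-\nu_{-1})$, the single remaining equation is

$$\Phi(\psi,L):=D_2-2D_1=0 .$$

Uniqueness and reflection symmetry imply that $D_1$ and $D_2$ are odd in $\psi$. At $\psi=0$ they also imply that $I_m=I_{-m}$ and $v=0$, and that $U$ is even when the $a_m$ are chosen positive. This proves (a).

Appendices A.2–A.4 give

$$D_1=\varepsilon^2P^2Q\sin\psi\left[\frac{10}{3r}-\frac{17}3-\frac{32r}3+\frac{9}{2r}\cos\psi+O(\varepsilon)\right], \tag{10}$$

$$D_2=\varepsilon^2P^2Q\sin\psi\left[-\frac2{3r}-\frac{51}8-\frac{29r}{12}-\frac{9r^2}2\cos\psi+O(\varepsilon)\right]. \tag{11}$$

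The remainders can be differentiated any fixed number of times in $\psi$ and $L$. They contain the factor $\sin\psi$ because they are odd and $2\pi$-periodic. Hence

$$\Phi=\varepsilon^2\,\Psi\sin\psi,\qquad \Psi=\tfrac92PQ^2(r^3+2)\bigl(F(r)-\cos\psi\bigr)+O(\varepsilon). \tag{12}$$

The function $\Psi$ is even and $2\pi$-periodic in $\psi$, so

$$\frac{\partial_\psi\Psi}{\sin\psi}=\tfrac92PQ^2(r^3+2)+O(\varepsilon)>0 .$$

Thus $\Psi$ increases strictly on $[0,\pi]$. It is positive at $\psi=\pi$ because $F>-22/27$. Since $F'>0$, the function $\Psi(0,L)$ has exactly one zero $L_{\rm PF}=L_*+O(\varepsilon)$. This zero is simple, and $\Psi(0,L)<0$ to its left.

It follows that $\Psi$ has exactly one root $\psi\in(0,\pi)$ when $L<L_{\rm PF}$, and none otherwise. The root stays away from $\pi$, and $\psi^2/(L_{\rm PF}-L)$ has a positive limit at $L_{\rm PF}$.

Inserting $\cos\psi=F(r)+O(\varepsilon)$ turns the bracket in (10) into $-G(r)/(24r(r^3+2))+O(\varepsilon)$. With (9) this gives (4) and proves (b).

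### 3.3 Defects

Write the leading part of (3) as $f(\xi)+g(\xi)e^{-i\tau}$. The zeros of $g$ are the centres $c$ of the four strips $j\pi/2<\xi<(j+1)\pi/2$. Since $\psi\ne\pi$ modulo $2\pi$, we have $f(c)\neq0$. A zero therefore requires either $\tau=0$ and $f+g=0$, or $\tau=\pi$ and $f-g=0$.

On the edges of the strips $|g|=2\sqrt Q>|f|$, and $g$ alternates in sign. Each of $f\pm g$ is a trigonometric polynomial of degree two. It therefore has exactly one root in each strip, and this root is simple.

Both functions equal $f(c)$ at the centre, and they cross zero in opposite directions. Their roots thus lie on opposite sides of $c$, and $f$ has the same sign at both. The Jacobians at the two zeros are $(f+g)'f$ and $(f-g)'f$, which have opposite signs.

This configuration persists under $C^1$-small perturbations, which proves (c).

### 3.4 Stability

A perturbation $e^{\lambda t/\mu}W(\xi,\tau)$ with real $\lambda$ satisfies

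$$(\ell+\lambda/\gamma)W+2|U|^2W+U^2\bar W=0 .$$

The neutral modes are $iU$, $U_\xi$ and $U_\tau$. Split $W$ into a combination of these and a remainder whose main phases vary only along a fixed direction that changes $\psi$.

The term $\lambda/\gamma$ acting on the neutral part is exactly a variation $\delta\omega_j$ of the frequencies in (5). For $\lambda\neq0$ this correspondence is one-to-one. We may therefore take the $\delta\omega_j$ as unknowns in place of the three neutral amplitudes.

The estimates of Appendix A.1 still hold with $\lambda/\gamma$ added to $\ell$, for bounded $\lambda\geq-\lambda_0$ with $\lambda_0>0$ small. Eliminating the other modes leaves eight linear equations for $\delta I_m$, $\delta\omega_j$ and $\delta\psi$:

$$2\,\delta S-\delta I_m+\frac{\lambda\,\delta I_m}{2I_m}=O(\varepsilon),\qquad \delta\nu_m+\lambda\Bigl(\delta\theta_m+\frac{c_3\,\delta I_m}{2I_m}\Bigr)=O(\varepsilon). \tag{13}$$

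The right sides are linear forms in the unknowns. Their coefficients and the $\lambda$-derivatives of these are $O(\varepsilon)$. At $\lambda=0$, (13) is exactly the linearization of (7) and (8).

At $\varepsilon=0$ the determinant of (13) is a nonzero multiple of

$$\lambda(\lambda-2P)(\lambda-2Q)\bigl[(\lambda+6P)(\lambda+6Q)-64PQ\bigr].$$

The last factor has one negative root and one root strictly between $2P$ and $2Q$. The three positive roots are simple and so persist for small $\varepsilon$. This proves (e).

For small $\lambda$, set $\delta\psi=1$ and solve the same seven equations as in Section 3.2. This gives $\delta I_m=O(\varepsilon)$. The eighth equation takes the form $d(\lambda)=0$, with

$$d(0)=(1+c_3^2)\,\partial_\psi\Phi,\qquad d'(\lambda)=1+O(\varepsilon).$$

Its root is $\lambda=-(1+c_3^2)(1+O(\varepsilon))\,\partial_\psi\Phi$. Inserting (12) and dividing by $\mu$ proves (d). ∎

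## 4 Discussion

The pitchfork from stationary to traveling zigzags, observed numerically in [3], is a rigorous property of the cubic CGLE at large dispersion. The traveling branch is known explicitly along its length, and it exists on an open set of $(c_1,c_3,L)$. Proposition 1 shows why an exact pitchfork should be sought for mirror pairs or with antiperiodic boundary conditions.

In the formal limit $L\downarrow2\pi\sqrt{13}$, the state (3) becomes a standing wave undergoing a Hopf bifurcation with square symmetry. The traveling zigzags then correspond to the solutions of minimal symmetry that Swift found in the normal form [8].

Our result does not cover all of the numerical picture in [3]. The zigzags constructed here are closely packed cores without wing holes, and they are unstable. The control parameter is $L$, whereas [3] varies $c_3$. The pitchfork is supercritical throughout our regime, so we have not proved the change to a subcritical one. That change, the existence of stable isolated zigzags near $c_1=0.9$, and their role in the onset of defect chaos remain numerical findings.

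## A Appendix

### A.1 Elimination of the other modes

We work in the Banach algebra of absolutely convergent Fourier series. The $I_m$ are near their limiting values, and $|\omega_j|\le C|\varepsilon|$. Let $\Pi$ remove the main modes, and put $\Lambda=\ell+2S$. We must solve

$$h=-\Lambda^{-1}\Pi\,[N(U_0+h)-2Sh]. \tag{A.1}$$

From (5),

$$\operatorname{Re}(\gamma\Lambda)=k^2-\mu+2S,\qquad (1+c_3^2)\operatorname{Im}\Lambda=\Delta/\varepsilon+\nu_{k,n}.$$

If $\Delta\ne0$, then $|\nu_{k,n}|\le C|\varepsilon|(k^2+|\Delta|)$. For small $\varepsilon$ this gives

$$|\Lambda|\ge c\,(k^2+|\Delta/\varepsilon|).$$

The remaining modes with $\Delta=0$ have $|k|\ge4$ and $n\ge5$. For these $|\Lambda|\ge ck^2$, because $1-\mu+2S$ is close to $P>0$. There are thus no small divisors.

The part of (A.1) that is linear in $h$ is

$$Th=-\Lambda^{-1}\Pi\,[\,2(|U_0|^2-S)h+U_0^2\bar h\,].$$

Its rows with $\Delta\neq0$ are $O(\varepsilon)$. By (6), its block between modes with $\Delta=0$ vanishes. Hence $T^2=O(\varepsilon)$, and $1-T$ has a uniformly bounded inverse.

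Let $R$ multiply by $1/\Delta$ where $\Delta\ne0$, and by zero elsewhere. Define

$$U_1=-R\,N(U_0),\qquad V=R\,(U_0^2\bar U_1),$$

$$h_2=zU_1-z^2R\,[(2|U_0|^2+k^2-\mu)U_1]-z\bar z\,V .$$

Then $h_2$ satisfies (A.1) up to $O(\varepsilon^3)$. For $\Delta\neq0$ this holds by construction. For $\Delta=0$ it holds because terms up to order $\varepsilon^2$ have degree at most seven in $U_0$, and hence have $n\le4$.

The contraction principle now gives a unique small solution $h=h_2+O(\varepsilon^3)$. The derivatives of $\Lambda^{-1}$ with respect to $a_m$, $\mu$ and $\omega_j/\varepsilon$ obey the same bounds as $\Lambda^{-1}$. The error estimate therefore survives differentiation in these variables.

Finally, $\Lambda(h-h_2)=O(\varepsilon^2)$ and $k^2+|n|\le C|\Lambda|$. So $U$ is a classical solution and $h=O(\varepsilon)$ in $C^1$. We obtain

$$K_m=K_m^{(1)}+z^2K_m^{20}+z\bar zK_m^{11}+\bar z^2K_m^{02}+O(\varepsilon^3),$$

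where

$$a_mK_m^{(1)}=[\,2z|U_0|^2U_1+\bar zU_0^2\bar U_1\,]_m,$$

$$a_mK_m^{11}=[-2|U_0|^2V-U_0^2\bar V+2U_0|U_1|^2\,]_m. \tag{A.2}$$

### A.2 First order

The field $U_1$ is a sum of terms $-(b/\Delta)\,a_{k_1}a_{k_3}\bar a_{k_2}$, with $\Delta$ given by (6). The sum runs over unordered pairs $\{k_1,k_3\}$ and over $k_2\notin\{k_1,k_3\}$. The factor $b$ is $1$ if $k_1=k_3$ and $2$ otherwise.

By symmetry, each monomial of $I_mK_m^{(1)}$ is $J$, $\bar J$, or a product of three $I$'s. The coefficient of $J$ for $m=1$ is

$$2z\left(-\tfrac14+\tfrac12-\tfrac12-\tfrac18\right)+\bar z\left(1-\tfrac14\right)=\tfrac32i\varepsilon .$$

The coefficient of $\bar J$ for $m=2$ is

$$2z\left(\tfrac12-\tfrac18\right)-\bar z\left(\tfrac12+\tfrac14\right)=-\tfrac32i\varepsilon .$$

Therefore

$$K_1^{(1)}=\frac{3i\varepsilon J}{2I_1}+i\varepsilon\Gamma_1+(\operatorname{Re}z)\,\Theta_1,\qquad K_2^{(1)}=-\frac{3i\varepsilon\bar J}{2I_2}+i\varepsilon\Gamma_2+(\operatorname{Re}z)\,\Theta_2. \tag{A.3}$$

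The modes $-1$ and $-2$ follow by reflection. The $\Theta_m$ are real quadratic forms in the $I$'s, and

$$I_m\Gamma_m=\sum\frac{b^2}{\Delta}\,(\delta_{mk_1}+\delta_{mk_3}-\delta_{mk_2})\,I_{k_1}I_{k_2}I_{k_3}.$$

Explicitly,

$$\Gamma_1=I_1\Bigl(I_2+\frac{I_{-1}}4+\frac{I_{-2}}9\Bigr)-\frac{I_2^2}2-\frac{I_{-1}^2}8-\frac{I_{-2}^2}{18}+2I_2I_{-1}+\frac43I_2I_{-2}-\frac23I_{-1}I_{-2},$$

$$\Gamma_2=I_2\Bigl(I_1+\frac{I_{-1}}9+\frac{I_{-2}}{16}\Bigr)-\frac{I_1^2}2-\frac{I_{-1}^2}{18}-\frac{I_{-2}^2}{32}-\frac43I_1I_{-1}-I_1I_{-2}-\frac13I_{-1}I_{-2}.$$

When $I_m=I_{-m}$, the terms (A.3) contribute nothing to $D_m$. They act only through the asymmetry $d_m=(I_m-I_{-m})/2$. Subtracting the equations (7) for $m$ and $-m$ gives

$$d_1=-\frac{3\varepsilon\operatorname{Im}J}{2P}+O(\varepsilon^2),\qquad d_2=-\frac{3\varepsilon\operatorname{Im}J}{2Q}+O(\varepsilon^2).$$

To first order in these,

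$$\tfrac12(\Gamma_1-\Gamma_{-1})=d_1\Bigl(\frac P4-\frac{2Q}9\Bigr)+d_2\,\frac{32P-8Q}9,$$

$$\tfrac12(\Gamma_2-\Gamma_{-2})=d_1\,\frac{2Q-8P}9+d_2\Bigl(\frac{22P}9+\frac Q{16}\Bigr).$$

The $J$ terms in (A.3) add $-3\varepsilon d_1\operatorname{Re}J/P^2$ to $D_1$ and $3\varepsilon d_2\operatorname{Re}J/Q^2$ to $D_2$. Using $\operatorname{Re}J=P^2Q\cos\psi+O(\varepsilon)$, the total contributions to $D_m/(\varepsilon^2\operatorname{Im}J)$ are

$$m=1:\quad \frac2{3r}+\frac{23}{12}-\frac{32r}3+\frac9{2r}\cos\psi,$$

$$m=2:\quad -\frac2{3r}+\frac{119}{48}-\frac{22r}3-\frac{9r^2}2\cos\psi. \tag{A.4}$$

### A.3 A cancellation at second order

The second-order coefficients may be evaluated at $I_{\pm1}=P$, $I_{\pm2}=Q$. We claim that there

$$\operatorname{Im}\bigl(K_m^{20}+K_m^{11}+K_m^{02}\bigr)=0. \tag{A.5}$$

The reason is the third conservation law of the nonlinear Schrödinger equation [11]. Conservation laws are used in a similar way as persistence conditions in [12].

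Let $z$ be a real formal variable and put $\nu=0$. The left side $E$ of (5) then satisfies

$$zE=-(1+z)U_{\xi\xi}-3iU_\tau-(1+\mu z)U+z|U|^2U .$$

Integration by parts shows that $\operatorname{Re}\iint\bar EZ\,d\xi\,d\tau=0$ for every periodic $U$ and each of

$$Z=iU,\qquad U_\xi,\qquad U_\tau,\qquad (1+z)U_{\xi\xi\xi}-3z|U|^2U_\xi .$$

For the last choice one uses two facts. First, with $\rho=|U|^2$,

$$\operatorname{Re}(\bar UU_{\xi\xi\xi})=\tfrac12\rho_{\xi\xi\xi}-\tfrac32(|U_\xi|^2)_\xi .$$

Second, $\iint\rho\operatorname{Im}(\bar U_\tau U_\xi)=0$, since it is the integral of an exact form.

Fix the phases $\theta_m$. Solve the equations of the other modes, and the real parts of $E_m/a_m=0$, as power series in $z$. This is possible because the linear operators in A.1 and (7) are invertible at $z=0$. Each coefficient of the series is a trigonometric polynomial.

The residual then has only the four components $E_m=i\eta_ma_m$, where $\eta_m=\operatorname{Im}K_m$. The four identities become

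$$\sum_m\eta_mI_m\,\Bigl(1,\;m,\;\frac{m^2-1}3,\;m^3+O(z)\Bigr)=0 .$$

At $z=0$ this is a nonsingular Vandermonde system, so all $\eta_m$ vanish. For real $z$, the term $K^{(1)}_m$ is real for all amplitudes. The coefficient of $z^2$ in $\eta_m$ is therefore the left side of (A.5), and the claim follows.

At symmetric amplitudes $K^{ij}_{-m}=\overline{K^{ij}_m}$. By (A.5), the second-order contribution to $D_m$ is thus

$$2\bigl(|z|^2-\operatorname{Re}z^2\bigr)\operatorname{Im}K_m^{11}=4\varepsilon^2\operatorname{Im}K_m^{11}. \tag{A.6}$$

### A.4 The remaining coefficient

By homogeneity and symmetry we may take $a_{\pm1}=1$, $a_2=s$ and $a_{-2}=\bar s$. Then $J=s^2$ and $p:=|s|^2=1/r$. Now $U_0=f+ge^{-i\tau}$, with the real functions

$$f=e^{i\xi}+e^{-i\xi},\qquad g=se^{2i\xi}+\bar se^{-2i\xi}.$$

Write $U_1=\sum u_ne^{-in\tau}$ and $V=\sum w_ne^{-in\tau}$. The functions $u_n$ and $w_n$ are real, and we list their Fourier coefficients for $k\ge0$.

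The $u_n$ are obtained by applying $-R$ to

$$f^2g,\qquad f^3+2fg^2,\qquad g^3+2f^2g,\qquad fg^2$$

for $n=-1,0,1,2$ respectively. Then $w_n=R\,(f^2u_{-n}+2fg\,u_{1-n}+g^2u_{2-n})$.

| $n$ | $k$ | $u_n(k)$ | $w_n(k)$ |
|---|---|---|---|
| $-1$ | 0 | $-(s+\bar s)/2$ | $(s+\bar s)(3-p)/6$ |
| $-1$ | 2 | $-s/3$ | $s(3+2p)/54+\bar s/12$ |
| $-1$ | 4 | $-s/18$ | $s(5p-3)/162-11s^3/192$ |
| 0 | 3 | $-(1+2s^2)/8$ | $(8p-3)/96+s^2(20-35p)/384$ |
| 0 | 5 | $-s^2/12$ | $-1/192+s^2(23p-108)/3456$ |
| 1 | 0 | $(s+\bar s)/2$ | $(s+\bar s)(19-4p)/48$ |
| 1 | 4 | $-s/6$ | $-25s/432$ |
| 1 | 6 | $-s^3/32$ | $-11s/1152-s^3(32+3p)/1536$ |
| 2 | 1 | $p/3$ | $3s^2/16+11p/27+p^2/18$ |
| 2 | 3 | $-s^2/2$ | $-49p/72-s^2(10+3p)/12$ |
| 2 | 5 | $-s^2/18$ | $-s^2(14+3p)/324$ |

Let $\rho_0=\sum u_n^2$ and $\rho_1=\sum u_nu_{n+1}$. The $n=0$ and $n=1$ components of the bracket in (A.2) are

$$H_1=-(3f^2+2g^2)w_0-2fg\,(2w_1+w_{-1})-g^2w_2+2(f\rho_0+g\rho_1),$$

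$$H_2=-(2f^2+3g^2)w_1-2fg\,(2w_0+w_2)-f^2w_{-1}+2(g\rho_0+f\rho_1).$$

We need $K_1^{11}=H_1(1)$ and $pK_2^{11}=\bar sH_2(2)$. The next table gives the imaginary part of each term, divided by $\operatorname{Im}s^2$.

| term of $H_1(1)$ | weight | value | term of $\bar sH_2(2)$ | weight | value |
|---|---|---|---|---|---|
| $f^2w_0$ | $-3$ | $(20-35p)/384$ | $f^2w_1$ | $-2$ | $(4p-19)/48$ |
| $g^2w_0$ | $-2$ | $(16p-5)/192$ | $g^2w_1$ | $-3$ | $11p/1152$ |
| $fgw_1$ | $-4$ | $(19-4p)/48$ | $fgw_0$ | $-4$ | $(7-16p)/192$ |
| $fgw_{-1}$ | $-2$ | $(96-43p)/192$ | $fgw_2$ | $-2$ | $49p/72$ |
| $g^2w_2$ | $-1$ | $-11p/36$ | $f^2w_{-1}$ | $-1$ | $(21p-128)/192$ |
| $f\rho_0$ | $2$ | $(34-31p)/96$ | $g\rho_0$ | $2$ | $p/9$ |
| $g\rho_1$ | $2$ | $(96+137p)/2304$ | $f\rho_1$ | $2$ | $-(96+1271p)/2304$ |

The weighted sums are $2p/3-91/48$ and $59/48-425p/192$. Hence

$$\operatorname{Im}K_1^{11}=\Bigl(\frac2{3r}-\frac{91}{48}\Bigr)\operatorname{Im}J,\qquad \operatorname{Im}K_2^{11}=\Bigl(\frac{59r}{48}-\frac{425}{192}\Bigr)\operatorname{Im}J .$$

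Inserting these in (A.6) and adding (A.4) gives (10) and (11).
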